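\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\Loc}{\mathcal L}
\newcommand{\ci}{\tilde\chi}
\newcommand{\size}{\operatorname{size}}

\title[Quasi-Banach valued inequalities]{Quasi-Banach Valued Inequalities via a Pointwise Maximal Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the multiple Banach and quasi-Banach vector-valued inequalities of Benea and Muscalu for paraproducts $\Pi$ and for the bilinear Hilbert transform $BHT$, with $L^\infty$ spaces allowed. Their mixed norm estimates for $\Pi\otimes\Pi$ follow.

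All depths and all exponents are obtained at once from one scalar inequality and the linear Fefferman--Stein theorem. The main step is to multiply each input by a small power of the bilinear maximal function. This makes every exponent finite, and the extra factor is absorbed at the end.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the multiple vector-valued inequalities that Benea and Muscalu obtained in \cite{BM1,BM2} by their helicoidal method. Our purpose is to prove them more simply.

Call $(p,q,s)$ a \emph{H\"older triple} if $1<p,q\le\infty$, $s<\infty$ and $\frac1p+\frac1q=\frac1s$. Then $s>\frac12$, and $\frac1{s'}:=1-\frac1s$ may be negative. Let $(\W,\mu)$ be the product of $\sigma$-finite measure spaces $\W_1,\dots,\W_n$. For $R=(r^1,\dots,r^n)$, let $L^R$ be the iterated space $L^{r^1}(\W_1;\dots L^{r^n}(\W_n))$. The depth $n$ inequality for a bilinear operator $T$ on $\R$ is
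\begin{equation}\label{eq:main}
T:L^p(\R;L^{R_1})\times L^q(\R;L^{R_2})\to L^s(\R;L^R),
\end{equation}
where $(p,q,s)$ and the $(r_1^k,r_2^k,r^k)$, $1\le k\le n$, are H\"older triples. There are two obstacles. The target need not be normable. Also, the Hardy--Littlewood maximal operator $M$ need not be bounded on the input spaces, as the example $L^\infty(\ell^2)$ shows.

The proof in \cite{BM2} is an induction on $n$ for localized operator norms. Each step involves exceptional sets, a triple stopping time, quasi-Banach valued interpolation, and four cases according to the order of the exponents. Later proofs go through sparse domination \cite{CDO,BM3,LN}, or through weighted estimates followed by multilinear extrapolation \cite{LMO}. In the second approach, infinite exponents require the endpoint extrapolation theorems of \cite{LMMOV,Nie}; see \cite{Cao} for a recent extension of that theory.

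Our argument rests on the following observation. Let $\langle f\rangle_I$ be the average of $|f|$ on $I$, and let $H=\sup_I\langle f\rangle_I\langle g\rangle_I\one_I$ be the bilinear maximal function of \cite{LOPTT}. Since $H\ge\langle f\rangle_I\langle g\rangle_I$ on $I$, we have $(\langle f\rangle_I\langle g\rangle_I)^{1+2\epsilon}\le\langle fH^\epsilon\rangle_I\langle gH^\epsilon\rangle_I$. Therefore
\begin{equation}\label{eq:idea}
H^{1+2\epsilon}\le M(fH^\epsilon)\,M(gH^\epsilon).
\end{equation}
The function $H$ is measured in the target space, whose exponents are all finite. Hence $fH^\epsilon$ and $gH^\epsilon$ are also measured in spaces with finite exponents, and on these $M$ is bounded. We get $\|H\|^{1+2\epsilon}\lesssim\|f\|\,\|g\|\,\|H\|^{2\epsilon}$, and it only remains to divide.

We will see that the right side of \eqref{eq:idea} controls $T$ too. Since it is a product of \emph{linear} maximal functions, this takes only a local estimate and three geometric series. The passage from the scalar theory to \eqref{eq:main} thus needs no induction, interpolation theorem, stopping time algorithm, sparse family or Muckenhoupt weight.

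We now state the results. Paraproducts are defined in Section~\ref{sec:def}; they include the discretized paraproducts, the classical ones, and the Coifman--Meyer multipliers. The application that motivated \cite{BM2} is the following (see also \cite{LMMOV}).

\begin{theorem}[{\cite[Theorem 1]{BM2}}]\label{thm:tensor}
If $(p_1,q_1,s_1)$ and $(p_2,q_2,s_2)$ are H\"older triples, the tensor product of two paraproducts satisfies
\[
\|\Pi\otimes\Pi(f,g)\|_{L^{s_1}_xL^{s_2}_y}\lesssim\|f\|_{L^{p_1}_xL^{p_2}_y}\|g\|_{L^{q_1}_xL^{q_2}_y}.
\]
\end{theorem}

It is a consequence of the main theorem for paraproducts.

\begin{theorem}[{\cite[Theorems 3 and 4]{BM2}}]\label{thm:Pi}
Every paraproduct satisfies \eqref{eq:main}, for every $n$ and all H\"older triples $(p,q,s)$ and $(r_1^k,r_2^k,r^k)$.
\end{theorem}

The same proof applies to $BHT(f,g)(x)=\mathrm{p.v.}\int f(x-y)g(x+y)\frac{dy}y$.

\begin{theorem}[{\cite[Theorems 5 and 6]{BM2}}]\label{thm:BHT}
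Put $(r_1^0,r_2^0,r^0)=(p,q,s)$. Then $BHT$ satisfies \eqref{eq:main} whenever there are $0\le\theta_1,\theta_2,\theta_3<1$ with $\theta_1+\theta_2+\theta_3=1$ such that
\begin{equation}\label{eq:theta}
\frac1{r_1^k}<\frac{1+\theta_1}2,\qquad\frac1{r_2^k}<\frac{1+\theta_2}2,\qquad\frac1{(r^k)'}<\frac{1+\theta_3}2\qquad(0\le k\le n).
\end{equation}
\end{theorem}

For $n=1$, \eqref{eq:theta} is the condition that defines the range in \cite[Theorem 5]{BM2}. (Items (ii) and (iii) of the list printed after that theorem omit the resulting restriction on $s'$.) For general $n$, one $\theta$ serves all the triples. This is the setting of the induction in \cite[Section 6]{BM2}, and it is how the authors later state the result in \cite[Theorem 1]{BM3}. The wording of \cite[Theorem 6]{BM2} can also be read as letting $\theta$ change from one pair of triples to another. Section~\ref{sec:example} shows that the statement is false under that reading. We make no claim for exponents without a common $\theta$.

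Theorems \ref{thm:tensor} and \ref{thm:Pi} use only the standard discretization and classical linear inequalities. Theorem~\ref{thm:BHT} contains the Lacey--Thiele theorem \cite{LT}, and for it we also quote the scalar size and energy estimate of \cite{MTT}, on which \cite{BM2} relies as well. The local estimates below are due to Benea and Muscalu \cite{BM1,BM2,BM3}, and we prove them anew. Vector-valued bounds for $H$ are also known; see \cite{BM4,LN}. What appears to be new is \eqref{eq:idea} and its use in Proposition~\ref{prop:key}. We do not revisit the Leibniz rule of \cite{BM2}, nor the larger scalar range for $BHT$ recently announced in \cite{AG}.

Sections \ref{sec:review} and \ref{sec:def} contain the background and the local estimate for paraproducts. The scalar inequality is proved in Section~\ref{sec:scalar}. Theorems \ref{thm:Pi}, \ref{thm:BHT} and \ref{thm:tensor} are proved in Sections \ref{sec:vv}, \ref{sec:BHT} and \ref{sec:tensor}, respectively.

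\section{Mixed norm spaces: a short review}\label{sec:review}

We treat $x\in\R$ as the outermost variable of a mixed norm $\|\cdot\|_P$ on $\R\times\W$. Thus \eqref{eq:main} reads $T:L^{P_1}\times L^{P_2}\to L^P$, with
\[
P_1=(p,R_1),\qquad P_2=(q,R_2),\qquad P=(s,R).
\]
Operations on tuples, and inequalities between them, are understood entry by entry.

H\"older's inequality, monotone convergence and Fatou's lemma hold for these quasinorms, by iteration. So does dominated convergence when all the exponents are finite. If $1<Q<\infty$, then $\|F\|_Q$ is the supremum of $\iint|F|u$ over $u\ge0$ with $\|u\|_{Q'}\le1$; see \cite{BP}.

Let $M$ act in the variable $x$, and put $M_tF=(M|F|^t)^{1/t}$. Bagby's mixed norm version \cite{Ba} of the Fefferman--Stein inequality \cite{FS}, applied to $|F|^t$, states that
\begin{equation}\label{eq:FS}
\|M_tF\|_Q\lesssim\|F\|_Q\qquad\text{if }t<Q<\infty.
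\end{equation}

\section{Definitions and local estimates}\label{sec:def}

\subsection{Definitions}

\begin{notation}
The letters $I,J,K$ denote dyadic intervals, and $\I$ a finite collection of them. We say that $\I$ has \emph{top} $J$ if $J\in\I$ and $J$ contains every member of $\I$. With $c_I$ the center of $I$ and $1\le t\le2$, set
\[
\ci_I(x)=\Big(1+\frac{|x-c_I|^2}{|I|^2}\Big)^{-1/2},\qquad
A_t(f;I)=\Big(\frac1{|I|}\int|f|^t\ci_I^{10}\Big)^{1/t},\qquad
\size^t_\I f=\max_{I\in\I}A_t(f;I).
\]
Scalar input functions are bounded and compactly supported unless stated otherwise.
\end{notation}

For every $x\in\R$ we have
\begin{equation}\label{eq:tail}
A_t(f;I)\le A_t(f\ci_I^{-2};I)\lesssim\ci_I(x)^{-1}M_tf(x).
\end{equation}
Indeed, let $I'$ be the interval concentric with $I$ of length $|I|/\ci_I(x)$. Then $x\in2I'$ and $\ci_I^{10-2t}\le\ci_{I'}^2$, while $\int|f|^t\ci_{I'}^2\lesssim|I'|\,M_tf(x)^t$.

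\begin{definition}
A family $\{\phi_I\}$ is \emph{adapted} if $\widehat{\phi_I}$ is supported in $|\xi|\le C/|I|$ and $|\phi_I|\le C_N|I|^{-1/2}\ci_I^N$ for all $N$. (The usual bounds on derivatives follow.) It is \emph{lacunary} if, in addition, $\widehat{\phi_I}$ vanishes for $|\xi|<1/(C|I|)$. A \emph{model paraproduct} is a finite sum
\[
\Pi(f,g)=\sum_I|I|^{-1/2}\langle f,\phi^1_I\rangle\langle g,\phi^2_I\rangle\phi^3_I
\]
formed with three adapted families, at least two of them lacunary. A \emph{paraproduct} is a limit of a sequence of finite convex combinations of model paraproducts with common constants.
\end{definition}

Here and below, $T$ is the \emph{limit} of $T_N$ if $T_N(f,g)\to T(f,g)$ weakly in $L^{3/2}$ for all $f,g\in L^3$. The discretized paraproducts of \cite{BM2} are limits of their partial sums, with the bounded coefficients absorbed in $\phi_I^3$. Classical paraproducts and Coifman--Meyer multipliers are paraproducts in this sense by the standard discretization \cite[Chapter 2]{MS}.

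The maximal theorem and the Littlewood--Paley inequality (see \cite[Section 3]{FJ}) give
\begin{equation}\label{eq:LP}
\big\|\{|I|^{-1/2}\langle f,\phi_I\rangle\one_I\}_I\big\|_{L^p(\ell^\rho)}\lesssim\|f\|_p
\end{equation}
in two cases: for adapted families if $\rho=\infty$, $1<p\le\infty$, and for lacunary families if $\rho=2$, $1<p<\infty$.

\begin{definition}
Let $1<t_1,t_2,t_3<2$. For a finite sum $T=\sum_IT_I$ of bounded bilinear maps $L^3\times L^3\to L^{3/2}$, write $T_\I=\sum_{I\in\I}T_I$. The \emph{local estimate} for $T$ is
\begin{equation}\label{eq:local}
\int|T_\I(f_1,f_2)|\,|f_3|\,\ci_J^{-10}\lesssim|J|\prod_{j=1}^3\size^{t_j}_\I f_j\qquad\text{whenever $\I$ has top $J$.}
\end{equation}
The class $\Loc(t_1,t_2,t_3)$ consists of the limits of finite sums that satisfy \eqref{eq:local} with a common constant.
\end{definition}

Note that \eqref{eq:local} is preserved by convex combinations.

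\subsection{Localizations}\label{sec:loc}

We localize by a familiar device. The function $\ci_J^{-10}$ is a polynomial, so multiplying by it does not enlarge Fourier supports. Also $\ci_J^{-1}\lesssim\ci_I^{-1}$ when $I\subseteq J$. Hence, if $\{\phi_I\}$ is adapted or lacunary, then so is $\{\ci_J^{-10}\phi_I\}_{I\subseteq J}$, uniformly in $J$, and
\begin{equation}\label{eq:poly}
\langle f,\phi_I\rangle=\langle f\ci_J^{10},\ci_J^{-10}\phi_I\rangle.
\end{equation}
The next lemma is a standard estimate of John--Nirenberg type.

\begin{lemma}\label{lem:JN}
If $\{\phi_I\}$ is lacunary, $\I$ has top $J$, and $1<t\le2$, then
\[
\sum_{I\in\I}|\langle f,\phi_I\rangle|^2\lesssim|J|\,(\size^t_\I f)^2.
\]
\end{lemma}

\begin{proof}
All intervals in this proof belong to $\I$. Put $S_K^2=\sum_{I\subseteq K}|\langle f,\phi_I\rangle|^2\one_I/|I|$. By \eqref{eq:poly} and \eqref{eq:LP},
\[
\int S_K\le|K|^{1/t'}\|S_K\|_t\lesssim|K|^{1/t'}\|f\ci_K^{10}\|_t\le|K|\size^t_\I f.
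\]
Choose $K$ so that $B=|K|^{-1}\int S_K^2$ is largest. Expanding the square of $S_K^2$ gives
\[
\int S_K^4\le2\sum_{I\subseteq K}|\langle f,\phi_I\rangle|^2\,\frac1{|I|}\int S_I^2\le2B^2|K|.
\]
H\"older's inequality $(\int S_K^2)^3\le(\int S_K)^2\int S_K^4$ now yields $B\lesssim(\size_\I^tf)^2$. The sum in the statement is $\int S_J^2\le B|J|$.
\end{proof}

\begin{proposition}\label{prop:Pi}
Every paraproduct belongs to $\Loc(t_1,t_2,t_3)$ for all $1<t_1,t_2,t_3<2$.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:local} for a model. Absorb $\ci_J^{-10}$ into $\phi_I^3$, and change $f_3$ by a unimodular factor. The left side is then at most $\sum_{I\in\I}|I|^{-1/2}\prod_j|\langle f_j,\phi_I^j\rangle|$. Apply Cauchy--Schwarz and Lemma~\ref{lem:JN} to two lacunary factors. For the remaining one use $|I|^{-1/2}|\langle f_j,\phi^j_I\rangle|\lesssim A_{t_j}(f_j;I)$.
\end{proof}

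\section{A scalar quasi-Banach inequality}\label{sec:scalar}

Every target exponent exceeds $\frac12$, so we can always dualize $|T(f_1,f_2)|^{1/2}$. Define $t\in(1,2)$ by $t'=2t_3'$, that is, by $2-t=t/t_3$.

\begin{lemma}\label{lem:half}
If a finite sum $T$ satisfies \eqref{eq:local}, then for every $\I$ and every $u\ge0$,
\[
\int|T_\I(f_1,f_2)|^{1/2}u\lesssim\big(\size_\I^{t_1}f_1\cdot\size_\I^{t_2}f_2\big)^{1/2}\,\size_\I^tu\cdot\Big|\bigcup_{I\in\I}I\Big|.
\]
\end{lemma}

\begin{proof}
The maximal intervals of $\I$ are disjoint and the square root is subadditive, so we may assume that $\I$ has a top $J$. By Cauchy--Schwarz, the square of the left side is at most
\[
\int|T_\I(f_1,f_2)|\,u^{2-t}\ci_J^{-10}\cdot\int u^t\ci_J^{10}.
\]
Estimate the first factor by \eqref{eq:local}, noting that $\size_\I^{t_3}(u^{2-t})=(\size^t_\I u)^{2-t}$. The second is at most $|J|(\size_\I^tu)^t$.
\end{proof}

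Fix $0<\epsilon\le1$. To the pair $f_1,f_2$ we associate
\begin{equation}\label{eq:HG}
\begin{gathered}
a_I=A_{t_1}(f_1;I)\,A_{t_2}(f_2;I),\qquad H=\sup_Ia_I\ci_I^2,\\
G_j=M_{t_j}(f_jH^\epsilon)\quad(j=1,2),\qquad G=(G_1G_2)^{\frac1{1+2\epsilon}},
\end{gathered}
\end{equation}
the supremum being over all dyadic intervals.

\begin{proposition}\label{prop:key}
We have $H\lesssim G$ pointwise. If $T\in\Loc(t_1,t_2,t_3)$, then for every measurable $u\ge0$,
\begin{equation}\label{eq:key}
\int|T(f_1,f_2)|^{1/2}u\lesssim\int G^{1/2}M_tu.
\end{equation}
\end{proposition}

\begin{proof}
Put $b_j(I)=a_I^\epsilon A_{t_j}(f_j;I)$ for $j=1,2$. Put also $b_3(I)=A_t(u;I)$ and $G_3=M_tu$. The definition of $H$ gives $a_I^\epsilon\le H^\epsilon\ci_I^{-2}$ on all of $\R$. Hence $b_j(I)\le A_{t_j}(f_jH^\epsilon\ci_I^{-2};I)$ for $j=1,2$, and \eqref{eq:tail} shows that
\begin{equation}\label{eq:b}
b_j(I)\,\ci_I(x)\lesssim G_j(x)\qquad(x\in\R,\ j=1,2,3).
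\end{equation}
Thus $(a_I\ci_I^2)^{1+2\epsilon}\le b_1(I)b_2(I)\ci_I^2\lesssim G_1G_2$, which proves $H\lesssim G$.

For \eqref{eq:key}, suppose first that $T$ is a finite sum satisfying \eqref{eq:local}. By monotone convergence we may take $u$ bounded and compactly supported. We may also assume that none of $f_1,f_2,u$ is the zero function, so that $0<b_j(I)<\infty$. Sort the intervals occurring in $T$ into the classes
\[
\I_k=\{I:2^{k_j}\le b_j(I)<2^{k_j+1}\text{ for }j=1,2,3\},\qquad k\in\mathbb Z^3.
\]
For $j=1,2$, the average $A_{t_j}(f_j;I)=b_j(I)\big(b_1(I)b_2(I)\big)^{-\epsilon/(1+2\epsilon)}$ varies by a bounded factor on $\I_k$. Therefore
\[
\size^{t_1}_{\I_k}f_1\cdot\size^{t_2}_{\I_k}f_2\lesssim2^{\frac{k_1+k_2}{1+2\epsilon}},\qquad\size^t_{\I_k}u\lesssim2^{k_3}.
\]
By \eqref{eq:b}, the intervals of $\I_k$ lie in the set $U_k=\{x:2^{k_j}\le CG_j(x)\text{ for }j=1,2,3\}$. Lemma~\ref{lem:half} gives
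\[
\int|T(f_1,f_2)|^{1/2}u\le\sum_k\int|T_{\I_k}(f_1,f_2)|^{1/2}u
\lesssim\int\sum_k2^{\frac{k_1+k_2}{2(1+2\epsilon)}+k_3}\one_{U_k}
\lesssim\int G^{1/2}G_3,
\]
since at each point the last sum is a product of three geometric series.

Finally, let $T$ be a limit of such sums $T_N$. By Mazur's lemma, a sequence of convex combinations of the $T_N(f_1,f_2)$ converges to $T(f_1,f_2)$ in $L^{3/2}$, and a subsequence converges almost everywhere. The corresponding combinations of the $T_N$ still satisfy \eqref{eq:local}, so Fatou's lemma gives \eqref{eq:key}.
\end{proof}

\section{Multiple vector-valued inequalities}\label{sec:vv}

A \emph{test function} on $\R\times\W$ is a bounded measurable function supported in a box $[-N,N]\times\W_1'\times\dots\times\W_n'$ whose sides have finite measure. On test functions $T$ acts in $x$, for each fixed $w\in\W$. The result has a jointly measurable representative, because $T$ is continuous from $L^3\times L^3$ to $L^{3/2}$. Other inputs are approximated by truncation, and the proof shows that the limit exists even when some exponents are infinite.

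\begin{theorem}\label{thm:general}
Let $T\in\Loc(t_1,t_2,t_3)$ and $\frac1P=\frac1{P_1}+\frac1{P_2}$. If $t_1<P_1\le\infty$, $t_2<P_2\le\infty$ and $P<t_3'$, then
\[
\|T(f_1,f_2)\|_P\lesssim\|f_1\|_{P_1}\|f_2\|_{P_2}.
\]
\end{theorem}

\begin{proof}
Define $Q_j$ by $\frac1{Q_j}=\frac1{P_j}+\frac\epsilon P$. All entries of $Q_j$ are finite, because those of $P$ are. Fix $\epsilon$ so small that $t_j<Q_j$ for $j=1,2$.

Let $f_1,f_2$ be test functions, and define $H$ and $G$ by \eqref{eq:HG} for each $w$. Integrating \eqref{eq:key} in $w$ gives, for every $u\ge0$ on $\R\times\W$,
\[
\iint|T(f_1,f_2)|^{1/2}u\lesssim\|G\|_P^{1/2}\|M_tu\|_{(2P)'}\lesssim\|G\|_P^{1/2}\|u\|_{(2P)'}.
\]
Here \eqref{eq:FS} applies because $1<2P<2t_3'=t'$. By duality in $L^{2P}$,
\begin{equation}\label{eq:TG}
\|T(f_1,f_2)\|_P\lesssim\|G\|_P.
\end{equation}
Next, H\"older's inequality, \eqref{eq:FS}, and H\"older's inequality again give
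\begin{equation}\label{eq:absorb}
\|G\|_P^{1+2\epsilon}\le\|G_1\|_{Q_1}\|G_2\|_{Q_2}
\lesssim\|f_1H^\epsilon\|_{Q_1}\|f_2H^\epsilon\|_{Q_2}
\le\|f_1\|_{P_1}\|f_2\|_{P_2}\|H\|_P^{2\epsilon}.
\end{equation}
As $H$ is bounded, the $f_jH^\epsilon$ are test functions, and so $\|G\|_P<\infty$. We may therefore use $H\lesssim G$ and divide:
\begin{equation}\label{eq:G}
\|H\|_P\lesssim\|G\|_P\lesssim\|f_1\|_{P_1}\|f_2\|_{P_2}.
\end{equation}
With \eqref{eq:TG}, this proves the estimate for test functions.

For general $f_j\in L^{P_j}$, let $f_j^N=f_j\one_{B_N\cap\{|f_j|\le N\}}$, where the boxes $B_N$ increase to $\R\times\W$. Let $H$ now be associated to $(f_1,f_2)$. By \eqref{eq:G} and monotone convergence, $H\in L^P$, so $f_jH^\epsilon\in L^{Q_j}$. Since $H$ is monotone in the inputs, \eqref{eq:TG} and \eqref{eq:absorb} give
\[
\|T(g_1,g_2)\|_P^{1+2\epsilon}\lesssim\|g_1H^\epsilon\|_{Q_1}\|g_2H^\epsilon\|_{Q_2}
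\]
for all test functions with $|g_j|\le|f_j|$. By bilinearity and dominated convergence in $L^{Q_j}$, the sequence $T(f_1^N,f_2^N)$ is Cauchy in $L^P$. Its limit $T(f_1,f_2)$ satisfies the estimate. The same argument gives the same limit for any test functions that converge to $f_j$ almost everywhere under a majorant in $L^{P_j}$. In particular the extension is bilinear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pi}]
Apply Proposition~\ref{prop:Pi} and Theorem~\ref{thm:general} with $t_1,t_2,t_3$ close enough to $1$.
\end{proof}

\section{The corresponding results for $BHT$}\label{sec:BHT}

\subsection{Proof of Theorem \ref{thm:BHT}}

We recall the scalar theory, in the terminology of \cite[Section 4]{MTT}. A tritile $\sigma$ consists of three rectangles $I_\sigma\times\omega^j_\sigma$ of area one, with $I_\sigma$ dyadic and $\omega_\sigma^j$ shifted dyadic. A wave packet $\phi_\sigma^j$ has Fourier support in $\frac9{10}\omega^j_\sigma$ and satisfies $|\phi^j_\sigma|\le C_N|I_\sigma|^{-1/2}\ci_{I_\sigma}^N$ for all $N$. The standard discretization (\cite[Section 4]{MTT}, \cite[Chapter 6]{MS}) exhibits $BHT$ as a limit of convex combinations of models
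\[
T(f,g)=\sum_{\sigma\in\mathbb S}|I_\sigma|^{-1/2}\langle f,\phi^1_\sigma\rangle\langle g,\phi^2_\sigma\rangle\phi^3_\sigma
\]
with common constants, where $\mathbb S$ is a finite collection of tritiles of rank one. The rank one condition passes to subcollections. We let $T_I$ be the part of the sum with $I_\sigma=I$.

Let $0\le\theta_j<1$ and $\theta_1+\theta_2+\theta_3=1$. If $|f_j|\le\one_{E_j}$ with $|E_j|<\infty$, then
\begin{equation}\label{eq:SE}
\Lambda(f_1,f_2,f_3):=\sum_{\sigma\in\mathbb S}|I_\sigma|^{-1/2}\prod_{j=1}^3|\langle f_j,\phi^j_\sigma\rangle|
\lesssim\prod_{j=1}^3\Big(\max_{\sigma\in\mathbb S}A_1(\one_{E_j};I_\sigma)\Big)^{\theta_j}\|f_j\|_2^{1-\theta_j}.
\end{equation}
This is \cite[Proposition 6.5]{MTT} together with the energy and size lemmas of the same section.

\begin{proposition}\label{prop:BHT}
If $\frac12<\frac1{t_j}<\frac{1+\theta_j}2$ for $j=1,2,3$, then $BHT\in\Loc(t_1,t_2,t_3)$.
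\end{proposition}

\begin{proof}
Fix a model and a collection $\I$ with top $J$, and keep only the tritiles with $I_\sigma\in\I$. As in Section~\ref{sec:loc}, multiplication by $\ci_J^{-10}$ takes wave packets to wave packets on the same tiles. So we may absorb the weight in \eqref{eq:local} into $\phi^3_\sigma$. It is then enough to show that $\Lambda(f_1,f_2,f_3)\lesssim|J|$ when $\size_\I^{t_j}f_j=1$ for each $j$.

If $|g_j|\le\one_{E_j}$, apply \eqref{eq:SE} to the functions $g_j\ci_J^{10}$ and the packets $\ci_J^{-10}\phi_\sigma^j$. Since $\|g_j\ci_J^{10}\|_2^2\le|J|\size^1_\I\one_{E_j}$, we obtain
\[
\Lambda(g_1,g_2,g_3)\lesssim|J|\prod_{j=1}^3\big(\size^1_\I\one_{E_j}\big)^{\frac{1+\theta_j}2}.
\]
Split $f_j$ over the sets $E_{j,0}=\{0<|f_j|\le1\}$ and $E_{j,m}=\{2^{m-1}<|f_j|\le2^m\}$, $m\ge1$. We have $\size^1_\I\one_{E_{j,m}}\lesssim2^{-mt_j}$, trivially for $m=0$ and by Chebyshev's inequality otherwise. Hence
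\[
\Lambda(f_1,f_2,f_3)\lesssim|J|\prod_{j=1}^3\sum_{m\ge0}2^{m\left(1-t_j\frac{1+\theta_j}2\right)}\lesssim|J|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BHT}]
The inequalities \eqref{eq:theta} are strict, so we may assume that every $\theta_j$ is positive. Choose $\frac1{t_j}$ slightly below $\frac{1+\theta_j}2$. Then $1<t_j<2$, $t_1<P_1$, $t_2<P_2$ and $P<t_3'$. Apply Proposition~\ref{prop:BHT} and Theorem~\ref{thm:general}.
\end{proof}

\subsection{On the choice of $\theta$}\label{sec:example}

This example is not needed for the proofs. Take $n=3$ and
\[
(p,q,s)=(3,3,\tfrac32),\qquad R_1=R_2=(8,3,\tfrac32),\qquad R=(4,\tfrac32,\tfrac34),
\]
with $\W_2$ a single point. Each of the four triples satisfies \eqref{eq:theta} for some $\theta$, and $(3,3,\frac32)$ does so for every $\theta$. Thus consecutive triples share a $\theta$, and $(p,q,s)$ shares one with each of the others. Nevertheless \eqref{eq:main} fails.

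For $1\le m\le N<k\le2N$, let $f_{m,k}=\one_{[m-k,m-k+1)}$ and $g_{m,k}=\one_{[m+k,m+k+1)}$. Given $x$ and $m$, at most one $k$ contributes to each of them. So both have norm $O(N^{\frac13+\frac18})$ in $L^3_x\ell^8_m\ell^{3/2}_k$, and the product of the norms is $O(N^{11/12})$. On the other hand, $BHT(f_{m,k},g_{m,k})\gtrsim1/N$ on $[m+\frac14,m+\frac34]$ for every $k$. The norm of the output in $L^{3/2}_x\ell^4_m\ell^{3/4}_k$ is therefore $\gtrsim N^{-1+\frac43+\frac23}=N$.

\section{Mixed norm estimates for $\Pi\otimes\Pi$}\label{sec:tensor}

We need the linear estimate converse to \eqref{eq:LP}. For finite sums and $\frac12<s<\infty$,
\begin{equation}\label{eq:synth}
\Big\|\sum_Jd_J|J|^{1/2}\phi_J\Big\|_s\lesssim\big\|\{d_J\one_J\}_J\big\|_{L^s(\ell^\rho)},
\end{equation}
with $\rho=1$ for adapted families and $\rho=2$ for lacunary ones. The first case follows from $|J|^{1/2}|\phi_J|\lesssim(M\one_J)^2$ and \eqref{eq:FS} in $L^{2s}(\ell^2)$. The second is the molecular estimate of \cite[Section 3]{FJ} for $\dot F^0_{s,2}=H^s$, whose quasinorm dominates that of $L^s$ on such sums.

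\begin{proof}[Proof of Theorem \ref{thm:tensor}]
We prove the inequality for all $f,g\in L^3(\R^2)$. Denote the two paraproducts by $\Pi_x$ and $\Pi_y$. Assume first that $f,g$ are bounded and compactly supported, and that $\Pi_y=\sum_\nu\lambda_\nu\Pi^\nu$ is a finite convex combination of models, with families $\phi_J^{j,\nu}$. Below, $J$ and $K$ range over the finitely many intervals that occur. After splitting $\Pi_y$ into three parts, we may fix
\[
(\rho_1,\rho_2,\rho_3)\in\{(\infty,2,2),\ (2,\infty,2),\ (2,2,1)\}
\]
so that $\{\phi_J^{j,\nu}\}_J$ is lacunary whenever $\rho_j=2$. Put
\[
a_J^\nu(x)=|J|^{-1/2}\langle f(x,\cdot),\phi_J^{1,\nu}\rangle,\qquad
b_J^\nu(x)=|J|^{-1/2}\langle g(x,\cdot),\phi_J^{2,\nu}\rangle,\qquad
d_J^\nu=\Pi_x(a_J^\nu,b_J^\nu),
\]
and let $a_J=\max_\nu|a_J^\nu|$, $b_J=\max_\nu|b_J^\nu|$, $d_J=\sum_\nu\lambda_\nu|d_J^\nu|$. Then
\[
\Pi_x\otimes\Pi_y(f,g)(x,y)=\sum_J|J|^{1/2}\sum_\nu\lambda_\nu d_J^\nu(x)\phi_J^{3,\nu}(y).
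\]
For fixed $x$, the inner sum is $d_J(x)$ times a member of a family of the same kind, with the same constants. By \eqref{eq:synth}, it suffices to estimate
\[
D:=\|d_J(x)\one_J(y)\|_{L^{s_1}_xL^{s_2}_y\ell^{\rho_3}_J}.
\]

Apply Theorem~\ref{thm:Pi} in the variables $w=(y,J,\nu)$, with the triples $(p_2,q_2,s_2)$, $(\rho_1,\rho_2,\rho_3)$ and $(2,2,1)$, the last for the probability measure $\lambda$. This gives
\[
D\lesssim\|a_J\one_J\|_{L^{p_1}_xL^{p_2}_y\ell_J^{\rho_1}}\,\|b_J\one_J\|_{L^{q_1}_xL^{q_2}_y\ell_J^{\rho_2}}.
\]
For fixed $x$, choosing a maximizing $\nu$ for each $J$ again produces a family of the same kind. So \eqref{eq:LP} gives the desired bound, unless $(p_2,\rho_1)$ or $(q_2,\rho_2)$ equals $(\infty,2)$.

By symmetry it remains to treat $(q_2,\rho_2)=(\infty,2)$, in which case $1<s_2=p_2<\infty$. We shrink the intervals $J$, as in \cite[Section 5]{FJ}. With $\gamma(x)=\|g(x,\cdot)\|_\infty$, Lemma~\ref{lem:JN} gives $\sum_{K\subseteq J}b_K(x)^2|K|\le C\gamma(x)^2|J|$. Hence the set
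\[
E_J(x)=\Big\{y\in J:\sum_{K\subseteq J}b_K(x)^2\one_K(y)\le2C\gamma(x)^2\Big\}
\]
has measure at least $|J|/2$. The function $e_J(x,y)=|J|\,|E_J(x)|^{-1}\one_{E_J(x)}(y)$ is at most $2$ and has mean $1$ over $y\in J$. By considering the largest $J$ with $y\in E_J(x)$, we see that
\begin{equation}\label{eq:e}
\sum_Jb_J(x)^2e_J(x,y)^2\le8C\gamma(x)^2.
\end{equation}

By bilinearity, $d_J^\nu(x)$ is the mean over $y\in J$ of $\Pi_x\big(a_J^\nu\one_J(y),\,b_J^\nu e_J(\cdot,y)\big)(x)$. The averaging map $\{F_J\}\mapsto\{\one_J|J|^{-1}\int_JF_J\}$ is bounded on $L^{s_2}(\ell^{\rho_3})$. Indeed, its adjoint is dominated by $M$, which is bounded on $L^{s_2'}(\ell^2)$ and on $L^{s_2'}(\ell^\infty)$. So we may remove the means and apply Theorem~\ref{thm:Pi} as before. By \eqref{eq:LP} and \eqref{eq:e},
\[
D\lesssim\|a_J\one_J\|_{L^{p_1}_xL^{p_2}_y\ell_J^{\rho_1}}\,\|b_Je_J\|_{L^{q_1}_xL^\infty_y\ell_J^2}
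\lesssim\|f\|_{L^{p_1}_xL^{p_2}_y}\|g\|_{L^{q_1}_xL^\infty_y}.
\]

Finally, let $\Pi_y$ be a limit of finite combinations $\Pi_{y,N}$. The case $p_i=q_i=3$ bounds $\Pi_x\otimes\Pi_{y,N}$ uniformly from $L^3(\R^2)\times L^3(\R^2)$ to $L^{3/2}(\R^2)$. These operators converge weakly to $\Pi_x\otimes\Pi_y$ on tensor products of functions, hence on all of $L^3\times L^3$. The lemmas of Mazur and Fatou carry the estimate to $\Pi_x\otimes\Pi_y$. Truncation and Fatou's lemma then extend it to all $f,g\in L^3(\R^2)$.
\end{proof}

\end{document}
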